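\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Stability thresholds for periodic waves in the \\ fractional modified Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Natali, Le, and Pelinovsky constructed odd and even periodic waves of the fractional modified Korteweg--de Vries equation with dispersion of order $\alpha\in(\frac12,2)$. They reduced spectral stability to sign conditions, which were tested numerically. We give unconditional results at all amplitudes. For every $\alpha$, the odd wave is unique, and it is stable if and only if its speed does not exceed a single threshold. The even waves are stable at all speeds if and only if $\alpha\geq1$. We also settle the two conjectures of these authors. The bound on the mean value of the even wave is true, whereas nondegeneracy of the odd wave fails for $\alpha$ near $\frac12$.
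\end{abstract}

\section{Introduction}

This paper concerns real solutions of the stationary equation
\begin{equation}\label{stat}
D^\alpha\psi+c\psi=2\psi^3
\end{equation}
on the circle $\T=\R/2\pi\mathbb Z$. Here $\psi=\sum\psi_ne^{inx}$, and $D^\alpha$ multiplies $\psi_n$ by $|n|^\alpha$.

\begin{definition}
A solution of \eqref{stat} has a single-lobe profile if it has exactly one local maximum and one local minimum on $\T$.
\end{definition}

Each solution gives a traveling wave $\psi(x-ct)$ of the fractional modified Korteweg--de Vries (mKdV) equation
\begin{equation}\label{mkdv}
u_t+6u^2u_x-(D^\alpha u)_x=0,
\end{equation}
which formally conserves the energy $\frac12\int(uD^\alpha u-u^4)$, the momentum $\frac12\int u^2$, and the mass $\int u$. The linearization of \eqref{mkdv} at the wave is governed by $\partial_x\cL$, where
\[
\cL:=D^\alpha+c-6\psi^2,\qquad \cL\psi'=0,\qquad \cL\psi=-4\psi^3 .
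\]
We write $Q(u,w):=\langle\cL u,w\rangle$ and $Q(u):=Q(u,u)$, and denote the number of negative eigenvalues by $n(\cdot)$.

\begin{definition}
The wave is spectrally stable if the spectrum of $\partial_x\cL$ in $L^2(\T)$ lies on the imaginary axis, and spectrally unstable if it does not.
\end{definition}

For $\alpha=2$ the waves are elliptic functions. The dnoidal waves are stable \cite{Ang}, and the cnoidal waves lose stability at one critical speed \cite{DK,AN}. Their variational properties are studied in \cite{LP}.

No such formulas are available for $\alpha<2$. On the line, ground states are unique and nondegenerate \cite{FL}, and scaling shows that they change stability at $\alpha=1$ \cite{A}. Uniqueness on the line was recently extended to other nonlinearities in \cite{JZZ}. On a circle of fixed length the scaling symmetry is lost. Results in this setting include \cite{HJ,HS} for the fractional KdV equation and \cite{CJ} for antiperiodic standing waves. The stability theorem of \cite{MB} for the cubic fractional Schr\"odinger equation assumes a slope condition.

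Our starting point is the work of Natali, Le, and Pelinovsky \cite{NLP} on the problem
\begin{equation}\label{var}
\inf\Big\{\int_\T\big[(D^{\frac\alpha2}u)^2+cu^2\big]dx:\ \int_\T u^4dx=1\Big\},\qquad \tfrac12<\alpha<2.
\end{equation}
By \cite[Theorems 2.1 and 4.1]{NLP}, it has a minimizer among odd functions if $c>-1$ and among even functions if $c>\frac12$. A multiple of the minimizer is a smooth single-lobe solution of \eqref{stat}, symmetric about its maximum. These solutions are called the \emph{odd} and the \emph{even periodic waves}.

In \cite[Theorem 1.3]{NLP}, stability of the odd wave is reduced to the signs of $\langle\cL^{-1}1,1\rangle$ and $\frac{d}{dc}\|\psi\|_{L^2}^2$. For the even wave with mean value $a$, \cite[Theorem 1.6]{NLP} gives a slope criterion under the hypothesis $\omega:=c-6a^2>-1$. These signs were found there analytically for small amplitudes and for $\alpha=2$, and numerically in other cases. Our main results need no such hypotheses.

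\begin{theorem}[Odd periodic wave]\label{main-odd}
Let $\alpha\in(\frac12,2)$.
\begin{itemize}
\item[(a)] For every $c>-1$, the odd periodic wave is unique up to sign. It depends smoothly on $c$.
\item[(b)] There is $c_*\in(-1,2^\alpha-2)$ such that the wave is spectrally stable if and only if $c\leq c_*$. For $c\leq c_*$ we have $\frac{d}{dc}\|\psi\|^2_{L^2}>0$, $n(\cL)=2$, and ${\rm Ker}(\cL)={\rm span}(\psi')$. For $c>c_*$, the operator $\partial_x\cL$ has a real positive eigenvalue.
\item[(c)] If $\alpha$ is close enough to $\frac12$, then $n(\cL)\geq3$ at $c=0$, and $1\notin{\rm Range}(\cL)$ at some $c\in(c_*,0)$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (c) disproves the conjecture in \cite[Remark 1.5]{NLP}. It also shows that the count $n(\cL)=2$ in \cite[Theorem 1.3]{NLP} does not hold in the whole range stated there. From \cite{NLP} we use only the existence, smoothness, and shape of the minimizers.
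\end{remark}

\begin{theorem}[Even periodic wave]\label{main-even}
Let $\alpha\in(\frac12,2)$.
\begin{itemize}
\item[(a)] Every even periodic wave satisfies $\omega>-1$.
\item[(b)] If $\alpha\geq1$, every even periodic wave is spectrally stable. Moreover, $Q$ is positive definite on $\{1,\psi,\psi'\}^\perp$.
\item[(c)] If $\alpha<1$, every even periodic wave with sufficiently large $c$ is spectrally unstable.
\end{itemize}
\end{theorem}

\begin{remark}
Part (a) proves the conjecture in \cite[Remark 1.8]{NLP}. Part (b) includes the modified Benjamin--Ono equation $\alpha=1$, whose solitary waves are unstable \cite{MP}.
\end{remark}

Section 2 collects properties shared by both families. Parts (a) and (b) of Theorem \ref{main-odd} are proved in Section 3, and the examples for part (c) are given in Section 4. Sections 5 and 6 do the same for Theorem \ref{main-even}. Section 7 lists what remains open. Two elementary inequalities are proved in the appendices.

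\section{Single-lobe periodic waves}

Throughout, $\alpha\in(\frac12,2)$. We translate each wave so that it is even and decreasing on $(0,\pi)$. Let $\cA$ and $\cP$ be the closed spans of $\cos nx$ with $n$ odd and $n$ even, respectively, and let $\cP_0:=\cP\cap\{1\}^\perp$. The translated odd wave belongs to $\cA$.

The even wave may be taken positive. Indeed, passing to $|u|$ strictly lowers the functional in \eqref{var} if $u$ changes sign, and $D^\alpha\psi<0$ at a zero of $\psi\geq0$. Minimality under one constraint and $Q(\psi)<0$ give
\begin{equation}\label{morse}
n(\cL|_\cA)=1\ \text{ for the odd wave},\qquad n(\cL|_{L^2_{\rm even}})=1\ \text{ for the even wave}.
\end{equation}
In this section, $\psi$ is any smooth nonconstant even solution of \eqref{stat} which is nonincreasing on $(0,\pi)$ and is either positive or in $\cA$. The first assertion below is known from \cite{HJ}.

\begin{lemma}\label{lem-am}
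On odd functions, $\cL\geq0$ with kernel ${\rm span}(\psi')$, and $\psi'<0$ on $(0,\pi)$. Moreover,
\[
\psi=\sum_{k\geq0}b_k(1+\cos x)^k\ \text{ if }\psi>0,\qquad
\psi=\sum_{k\geq0}b_k\cos^{2k+1}x\ \text{ if }\psi\in\cA,
\]
where all $b_k\geq0$ and infinitely many are nonzero.
\end{lemma}

\begin{proof}
For $k\geq1$, let $\cH_k$ be the Friedrichs realization of $-\partial_x^2+k(k-1)/\sin^2x$ on $(0,\pi)$. Consider the map $J_k:U(\cos x)\mapsto\sin^kx\,U^{(k)}(\cos x)$. It annihilates $\cos nx$ for $n<k$. For $n\geq k$ it sends $\cos nx$ to the Gegenbauer eigenfunction of $\cH_k$ with eigenvalue $n^2$. Hence $J_kD^\alpha=\cH_k^{\alpha/2}J_k$ on smooth even functions.

By subordination, $\cL_k:=\cH_k^{\alpha/2}+c-6\psi^2$ generates a positivity improving semigroup. The operator $\cL_1$ is $\cL$ on odd functions, and $-\psi'\geq0$ lies in its kernel. The first assertion follows from the Perron--Frobenius theorem.

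For $k\geq2$ we have $\cH_k\geq\cH_1+2$. The L\"owner--Heinz inequality gives $\cL_k>\cL_1\geq0$. Since the spectrum is discrete, $\cL_k$ has a positivity preserving inverse. Write $\psi=U(\cos x)$ with $U\in C^\infty[-1,1]$. Then
\[
\cL_kJ_k\psi=\sin^kx\,\big[(2U^3)^{(k)}-6U^2U^{(k)}\big].
\]
The bracket is a polynomial in $U,\dots,U^{(k-1)}$ with positive coefficients. If $\psi>0$, induction gives $U^{(k)}\geq0$ on $[-1,1]$. If $\psi\in\cA$, then $J_k\psi$ has a definite parity about $\frac\pi2$. The same induction on $(0,\frac\pi2)$, with the corresponding Dirichlet or Neumann condition, gives $U^{(k)}\geq0$ on $[0,1]$.

The expansions follow from Bernstein's theorem on absolutely monotone functions. They are infinite because $D^\alpha$ preserves the degree of a nonconstant trigonometric polynomial.
\end{proof}

The next criterion is a standard consequence of reversibility.

\begin{lemma}\label{lem-crit}
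The wave is spectrally stable if $Q\geq0$ on $Y:=L^2_{\rm even}\cap\{1,\psi\}^\perp$. Otherwise $\partial_x\cL$ has a real positive eigenvalue.
\end{lemma}

\begin{proof}
The spectrum consists of eigenvalues, since $\partial_x\cL$ is a relatively compact perturbation of $\partial_xD^\alpha$. Put $\mathcal K:=-\partial_x\cL\partial_x$. By Lemma \ref{lem-am}, $\mathcal K\geq0$ on even functions, with kernel ${\rm span}(1,\psi)$ and a compact inverse on $Y$.

The even part $u$ of an eigenfunction for $\lambda\neq0$ is a nonzero element of $Y$ with $\mathcal K\cL u=-\lambda^2u$. Conversely, such a $u$ gives the eigenfunction $u+\lambda^{-1}\partial_x\cL u$. Thus the numbers $-\lambda^2$ are the nonzero critical values of $Q(u)/\langle\mathcal K^{-1}u,u\rangle$ on $Y$. This quotient attains its infimum, because $\|u\|_{L^2}^2\leq\varepsilon\|u\|^2_{H^{\alpha/2}}+C_\varepsilon\langle\mathcal K^{-1}u,u\rangle$. Both claims follow.
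\end{proof}

We use two representations of $D^\alpha$. The first is
\begin{equation}\label{res}
D^\alpha=C_\alpha\int_0^\infty(1-\lambda^2R_\lambda)\lambda^{\alpha-1}d\lambda,\qquad R_\lambda:=(\lambda^2-\partial_x^2)^{-1},\quad C_\alpha:=\tfrac2\pi\sin\tfrac{\pi\alpha}2 .
\end{equation}
On even functions, $R_\lambda$ has the symmetric kernel
\begin{equation}\label{green}
\frac{\cosh\lambda x\,\cosh\lambda(\pi-y)}{\lambda\sinh\lambda\pi},\qquad 0\leq x\leq y\leq\pi .
\end{equation}
The second is the extension $\tilde u(x,y):=\sum u_n\varphi(|n|y)e^{inx}$ of \cite{CS,RS}. Here $\varphi$ is the exponentially decaying solution of $(y^{1-\alpha}\varphi')'=y^{1-\alpha}\varphi$ with $\varphi(0)=1$. The function $\tilde u$ is analytic for $y>0$ and is the unique minimizer of $\iint y^{1-\alpha}|\nabla\tilde u|^2$ with trace $u$. It satisfies $-y^{1-\alpha}\tilde u_y\to d_\alpha D^\alpha u$ as $y\to0$, with $d_\alpha>0$.

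The following identity replaces the scaling symmetry.

\begin{lemma}\label{lem-poh}
Let $f:=x\psi'+\frac\alpha2\psi$. If $\psi>0$, take $\ell=\pi$, the upper sign below, and a smooth even $u$. If $\psi\in\cA$, take $\ell=\frac\pi2$, the lower sign, and a smooth $u\in\cA$. Then
\begin{equation}\label{poh}
\int_0^\ell f\,\cL u\,dx=-\alpha c\int_0^\ell\psi u\,dx\pm\int_0^\ell\kappa u\,dx ,
\end{equation}
where $\kappa(x)=\int_0^\infty\cosh(\lambda x)\,\varrho(\lambda)d\lambda$ with $\varrho>0$ independent of $u$. In the second case,
\begin{equation}\label{side}
\int_0^\ell\kappa u\,dx=\frac{\ell}{d_\alpha}\int_0^\infty y^{1-\alpha}\,\tilde\psi_x(\ell,y)\,\tilde u_x(\ell,y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\cos nx$ and $w=\cos mx$ with $m\geq1$, where $m,n$ are odd in the second case. Integration by parts gives
\[
\int_0^\ell\big[xw'D^\alpha u-xuD^\alpha w'-\alpha uD^\alpha w\big]dx=\ell\,\frac{m^\alpha-n^\alpha}{m^2-n^2}\,(uw''-u'w')(\ell),
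\]
with the quotient read as a limit for $m=n$. The left side vanishes for constant $w$. By \eqref{res} and the equation for $\varphi$,
\[
\frac{m^\alpha-n^\alpha}{m^2-n^2}=C_\alpha\int_0^\infty\frac{\lambda^{\alpha+1}d\lambda}{(\lambda^2+m^2)(\lambda^2+n^2)}=\frac1{d_\alpha}\int_0^\infty y^{1-\alpha}\varphi(my)\varphi(ny)dy .
\]
Sum the Fourier series with $w=\psi$, and use \eqref{stat}, $\cL\psi'=0$, and $\cL\psi=-4\psi^3$. This gives \eqref{poh} with the last term
\begin{equation}\label{bdry}
\ell C_\alpha\int_0^\infty\lambda^{\alpha+1}\big(R_\lambda u\,R_\lambda\psi''-R_\lambda u'\,R_\lambda\psi'\big)(\ell)\,d\lambda ,
\end{equation}
and also \eqref{side}. In the first case only the first product survives. By \eqref{green},
\[
R_\lambda u(\pi)=\int_0^\pi\frac{u\cosh\lambda x}{\lambda\sinh\lambda\pi}dx,\qquad R_\lambda\psi''(\pi)=-\int_0^\pi\frac{\psi'\sinh\lambda x}{\sinh\lambda\pi}dx>0 .
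\]
In the second case only the second product survives, and $-R_\lambda u'(\ell)=\int_0^\ell u\cosh\lambda x\,dx/\cosh\lambda\ell$. This identifies $\varrho$. The choices $u=1$ and $u=\cos x$, respectively, show that $\kappa u$ is always integrable.
\end{proof}

\section{Odd periodic waves}

This section proves parts (a) and (b) of Theorem \ref{main-odd}. Call $\psi\in\cA$ \emph{admissible} if it is a solution as in Section 2 with $c>-1$ and $n(\cL|_\cA)=1$. The odd wave is admissible by \eqref{morse}. Put
\[
T_n:=n^\alpha+c,\qquad 6\psi^2=\sum_jv_je^{ijx},\qquad W_{nm}:=v_{n-m}+v_{n+m}.
\]
We identify elements of $\cA$ and $\cP_0$ with their Fourier coefficients of positive index, and drop a constant factor from the inner product. Then $Q$ has the matrix $T-W$ on both spaces, and \eqref{stat} reads $3T\psi=W\psi$.

By Lemma \ref{lem-am} and the binomial formula, $\psi_n$ and $g_n:=T_n\psi_n=2(\psi^3)_n$ are positive and strictly decreasing in odd $n\geq1$. The same holds for $v_j$ with even $j\geq0$. The following finer property is proved in Appendix A.

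\begin{lemma}\label{lem-convex}
If $c\leq0$, then for even $j$,
\[
v_{j-2}+v_{j+4}\geq v_j+v_{j+2}\quad(j\geq4),\qquad v_{j-2}+v_{j+2}\geq2v_j\quad(j\geq6).
\]
\end{lemma}

\subsection{Uniqueness}

Part (a) of the next lemma adapts the oscillation argument of Frank and Lenzmann \cite{FL}. We also follow their scheme of deducing uniqueness from nondegeneracy. Part (b) is needed for negative speeds.

\begin{lemma}\label{lem-nodal}
Let $\psi$ be admissible.
\begin{itemize}
\item[(a)] Let $\mathcal X$ be $\cA$ or $\cP$, with $n(\cL|_{\mathcal X})=1$. Any $h\in\mathcal X$ with $\cL h=0$ changes sign at most once on $(0,\frac\pi2)$.
\item[(b)] Let $k\in\cA$ be smooth, with $\cL k<0$ on $[0,\frac\pi2)$, $k_1=0$, and all $k_n\geq0$. Then $\int_0^{\pi/2}\kappa k\,dx\leq0$.
\end{itemize}
\end{lemma}

\begin{proof}
For smooth $u\in\mathcal X$, let $\Omega$ denote a nodal domain of $\tilde u$ in $[0,\frac\pi2]\times[0,\infty)$. Let $u_\Omega\in\mathcal X$ be the trace of $\tilde u\one_\Omega$, extended by symmetry. Green's formula gives
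\[
\iint_\Omega y^{1-\alpha}|\nabla\tilde u|^2=d_\alpha\int_0^{\pi/2}u_\Omega D^\alpha u .
\]
Hence $u_\Omega\neq0$, so every nodal domain meets $y=0$. By the minimizing property of the extension,
\begin{equation}\label{courant}
Q\Big(\sum t_\Omega u_\Omega\Big)\leq\sum t_\Omega^2\langle\cL u,u_\Omega\rangle .
\end{equation}
By analyticity, the inequality is strict for a nontrivial finite sum that omits a nodal domain. If $\Omega$ misses the side $x=0$, the same bound holds for the odd reflection of $u_\Omega$.

(a) Since $n(\cL|_{\mathcal X})=1$, \eqref{courant} allows at most two nodal domains. If there are two, both meet $x=0$, because $\cL\geq0$ on odd functions. Suppose that $h$ alternates in sign at $x_1<x_2<x_3$. An arc in one domain from $(x_1,0)$ to $(x_3,0)$ then separates $(x_2,0)$ from $x=0$, a contradiction.

(b) By \eqref{courant}, the set $\{\tilde k>0\}$ is connected. Let $n\geq3$ be the first index with $k_n>0$. For large $y$ this mode dominates, so $\tilde k(0,y)>0>\tilde k(\frac\pi n,y)$. Suppose that $\tilde k_x(\frac\pi2,y_0)<0$ for some $y_0>0$. Then the two sides of the half-strip are joined by an arc on which $\tilde k\geq0$. This arc cuts a negative nodal domain off from $y=0$, which is impossible. Thus $\tilde k_x\geq0$ on $x=\frac\pi2$. Since $\tilde\psi\geq0$ in the half-strip, $\tilde\psi_x\leq0$ on that side. Now apply \eqref{side}.
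\end{proof}

\begin{lemma}\label{lem-nondeg}
If $\psi$ is admissible, then $\cL|_\cA$ is invertible.
\end{lemma}

\begin{proof}
Suppose that $\cL h=0$ with $0\neq h\in\cA$. Then $h\perp\psi^3$.

Let $c\geq0$. By \eqref{poh}, $h$ is also orthogonal to $\alpha c\psi+\kappa$ on $(0,\frac\pi2)$. The ratio $(\alpha c\psi+\kappa)/\psi^3$ is strictly increasing there. This contradicts Lemma \ref{lem-nodal}(a).

Let $c<0$. All indices below are odd and positive. Put
\[
G_r:=\sum_{n\leq r}\psi_ng_n,\qquad \xi_r:=\frac1{G_r}\sum_{n\leq r}h_ng_n .
\]
For $r\geq3$, put $z_r:=\xi_r-\xi_{r-2}$ and $e_r:=(G_{r-2}/g_r)\one_{n=r}-\psi\one_{n<r}$. Since $h\perp g$, the sequences $\xi_r$ and $z_rG_{r-2}/g_r=h_r-\xi_r\psi_r$ decay rapidly. It follows that $h=\sum z_re_r$, with absolute convergence in every Sobolev norm.

Each $e_r$ is orthogonal to $g$, that is, $Q(e_r,\psi)=0$. For $s>r$, the sequence $e_s+\psi$ is nonnegative and supported in $j\geq s$. Therefore
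\[
Q(e_r,e_s)=-\sum_{j\geq s}(e_s+\psi)_j\sum_{n<r}\psi_ng_n\Big(\frac{W_{rj}}{g_r}-\frac{W_{nj}}{g_n}\Big).
\]
For $n+2<j$ we have
\[
W_{n+2,j}-W_{nj}=(v_{j-n-2}-v_{j-n})-(v_{j+n}-v_{j+n+2})\geq0
\]
by the first inequality of Lemma \ref{lem-convex}, applied $(n+1)/2$ times. As $g_n$ decreases strictly, $Q(e_r,e_s)<0$.

Write $h=h^+-h^-$ with $h^\pm:=\sum z_r^\pm e_r$, where $z^\pm$ are the positive and negative parts of $z$. Since $n(\cL|_\cA)=1$ and $Q(\psi)<0$, we have $Q\geq0$ on $g^\perp$. Hence $0=Q(h)\geq-2Q(h^+,h^-)$, and $z$ has one sign.

We may assume $z\geq0$. Put $t:=\sum z_r>0$ and $k:=h+t\psi=\sum z_r(e_r+\psi)$. Then $\cL k=-4t\psi^3$, and $k$ satisfies the hypotheses of Lemma \ref{lem-nodal}(b). Identity \eqref{poh} gives
\[
-t(2\alpha-1)\int_0^{\pi/2}\psi^4=\alpha|c|\int_0^{\pi/2}\psi k-\int_0^{\pi/2}\kappa k\geq0 ,
\]
which contradicts $\alpha>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-odd}(a)]
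By Lemma \ref{lem-nondeg} and the implicit function theorem, an admissible solution lies on a smooth local branch in $H^\alpha\cap\cA$, with $\cL\partial_c\psi=-\psi$. Along it $n(\cL|_\cA)$ is constant. Zero remains the lowest eigenvalue on odd functions, so $\psi'$ keeps its sign. Thus the branch is admissible.

We have $\frac d{dc}\|\psi\|_{L^4}^4=\|\psi\|^2_{L^2}\leq\sqrt{2\pi}\|\psi\|_{L^4}^2$. Hence, for bounded $c$, the branch is bounded in $L^4$. By \eqref{stat} and the usual subcritical bootstrap, it is bounded in every $H^s$. By Sobolev's inequality, it stays away from zero while $c$ stays away from $-1$. Nonzero limits of admissible solutions are admissible, so the branch extends to all of $(-1,\infty)$.

Since $T_1\psi_1\geq6\psi_1^3$ and $\psi_n\leq\psi_1$, the branch tends to zero as $c\to-1$. Near that point, the Crandall--Rabinowitz theorem gives a single curve of nonzero solutions in $\cA$:
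\[
\psi=A\cos x+\mathcal O(A^3),\qquad c=-1+\tfrac32A^2+\mathcal O(A^4).
\]
All admissible branches coincide with its half $A>0$ near $c=-1$. By local uniqueness they coincide everywhere.
\end{proof}

\subsection{The stability threshold}

Let $\mu(c)$ be the lowest eigenvalue of the form $Q$ on $\cP_0$. By the Perron--Frobenius theorem for $T-W$, it is simple and its eigenfunction has positive Fourier coefficients. In particular, $\mu$ is smooth.

\begin{lemma}\label{lem-large}
If $c\geq2^\alpha-2$, then $\mu(c)<0$.
\end{lemma}

\begin{proof}
The assumption gives $T_{n+1}\leq2T_n$ for odd $n$, because $(n+1)^\alpha-2n^\alpha\leq2^\alpha-2$. Write $\psi=2\,{\rm Re}\,F$ with $F:=\sum_{n\geq1}\psi_ne^{inx}$, and put $h:=2\,{\rm Re}(e^{ix}F)\in\cP_0$. Then $Q(h)\leq4\int\psi^4-6\int\psi^2h^2$. With $[\,\cdot\,]$ denoting the mean value,
\[
3[\psi^2h^2]-2[\psi^4]=6[e^{2ix}|F|^4]+12[e^{2ix}F^3\bar F]-4[F^3\bar F].
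\]
The middle term is positive. Summing over positive odd indices, we get
\[
[e^{2ix}|F|^4]=\sum_{k\leq i+j+1}\psi_i\psi_j\psi_k\psi_{i+j+2-k}\geq\sum_{k\leq i+j+1}\psi_i\psi_j\psi_k\psi_{i+j+k}\geq\tfrac23[F^3\bar F].
\]
The last step holds because at most one of three positive numbers exceeds the sum of the other two. Hence $Q(h)<0$.
\end{proof}

The next lemma is the main step. It gives both the slope condition and the transversality of $\mu$.

\begin{lemma}\label{lem-growth}
If $\mu(c)\geq0$, then $2T_2\,\partial_c\psi_n>\psi_n$ for all odd $n$.
\end{lemma}

\begin{proof}
Put $u_n:=\psi_n/\psi_1$, $\rho:=u_3$, and $\nu:=6\psi_1^2$. We measure $c$, $T$, $v$, $\nu$, and $Q$ in units of $2^\alpha-1$, which does not affect the claim. Then $T_2=T_1+1$, and $T_1<1$ by Lemma \ref{lem-large}.

Let $\delta_n:=T_n-T_{n-1}$. The number $\delta_3=(3^\alpha-2^\alpha)/(2^\alpha-1)$ increases with $\alpha$. Thus $\delta_3>\frac34$, and $\delta_3\geq1$ if $\alpha\geq1$. Since $n\delta_n$ increases for $n\geq3$, induction from $T_3<2+\delta_3<4\delta_3$ gives
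\begin{equation}\label{delta}
n^2\delta_n\geq\tfrac{27}4,\qquad T_n\leq\tfrac49n^2\delta_n\qquad(n\geq3).
\end{equation}
From now on, sums and inner products run over odd indices $n,m\geq3$. Put
\[
q_n:=v_{n-1}+v_{n+1},\quad P:=\langle q,u\rangle,\quad E:=T_1-v_0+v_2,\quad Z:=T_2-v_0-v_4 .
\]
Note that $Z\geq0$, since $Q(\cos2x)\geq0$. The first component of \eqref{stat} is
\begin{equation}\label{first}
3T_1=v_0+v_2+P .
\end{equation}

\emph{Step 1: shifted test functions.} Let $k=(k_3,k_5,\dots)\geq0$. Shift its indices down by one, or up by one, and add $t$ to the coefficient of index $2$. Since $Q\geq0$ on $\cP_0$, we obtain
\begin{align}
0&\leq\sum T_{n-1}k_n^2-\sum(v_{n-m}+v_{n+m-2})k_nk_m+2tZk_3-2t\sum_{n\geq5}(v_{n-3}+v_{n+1})k_n+t^2Z,\label{down}\\
0&\leq\sum T_{n+1}k_n^2-\sum(v_{n-m}+v_{n+m+2})k_nk_m-2t\sum(v_{n-1}+v_{n+3})k_n+t^2Z.\label{up}
\end{align}
Taking $t=0$ in \eqref{down} gives $Q(k)\geq\sum\delta_nk_n^2$. This extends to all real $k$, since $Q(k)\geq Q(|k|)$. Hence the restriction of $T-W$ to $n\geq3$ is positive definite. Its inverse $\cM$ preserves positivity, because $W$ has positive entries.

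\emph{Step 2: a priori bounds.} For $b_n:=nu_n$, the equation $\cL\psi'=0$ reads
\[
T_nb_n-\sum_m(v_{n-m}-v_{n+m})b_m=v_{n-1}-v_{n+1}\quad(n\geq3),\qquad \sum(v_{m-1}-v_{m+1})b_m=E.
\]
Therefore $\sum n^2\delta_nu_n^2\leq Q(b)\leq E<1$. Put $N:=\sum u_n^2$ and $\Pi:=\sum u_nu_{n+2}\leq N$. From \eqref{delta} and $q_n\leq3T_nu_n$ we get
\begin{equation}\label{apriori}
\rho^2\leq N\leq\tfrac4{27},\qquad P\leq\tfrac43E .
\end{equation}
Expanding $6\psi^2$ and using that $u_n$ decreases, we find
\begin{equation}\label{vs}
v_0=2\nu(1+N),\quad v_2=\nu(1+2\rho+2\Pi),\quad v_4\geq2\nu(\rho+\Pi),\quad v_4-v_6\leq2\nu\rho .
\end{equation}
We claim that $\Xi:=E-2\nu\rho$ satisfies
\begin{equation}\label{cost}
Z<1+\tfrac13P,\qquad Z+(1+\Xi)_+^2<2+P .
\end{equation}
The first inequality follows from \eqref{first}. It implies the second if $\Xi\leq0$, so let $\Xi>0$. By \eqref{first} and \eqref{vs},
\[
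3E=P+4v_2-2v_0\leq P+4\nu(2\rho+N).
\]
With \eqref{apriori}, this gives $\Xi\leq\nu(\frac{14}5\rho+\frac{12}5N)<\frac32\nu$. Also $\Xi=T_1-\nu(1+2N-2\Pi)<1-\nu$. Hence $\Xi<\frac35$ and $\Xi^2<\nu$. Since $Z=1+E-v_2-v_4$,
\[
Z+(1+\Xi)^2=2+P+(3v_2-2v_0-v_4-4\nu\rho)+\Xi^2\leq2+P-\nu+\Xi^2 ,
\]
and \eqref{cost} follows.

\emph{Step 3: reduction to one inequality.} Let $\theta:=\partial_c\psi_1/\psi_1$. The equation $\cL\partial_c\psi=-\psi$ and \eqref{first} give
\[
\frac{\partial_c\psi_n}{\psi_1}=\big(\cM(\theta q-u)\big)_n\quad(n\geq3),\qquad
\theta\big(2T_1-P+\langle\cM q,q\rangle\big)=1+\langle\cM q,u\rangle .
\]
By \eqref{stat}, $\cM q=u+2\cM Tu\geq u$, so the factor multiplying $\theta$ is positive. Also $\cM(\theta q-u)=\theta u+\cM(2\theta T-1)u$. It therefore suffices to prove $2T_2\theta>1$, which is the inequality $\langle\cM q,q-2T_2u\rangle<2+P$. With $w:=q-T_2u$, this follows from
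\begin{equation}\label{goal}
\langle\cM w,w\rangle<2+P .
\end{equation}

\emph{Step 4: proof of \eqref{goal}.} Let $k:=\cM w=u+\cM(2T-T_2)u\geq0$. Since $T_2\geq v_0\geq2\nu$,
\begin{equation}\label{dual}
\langle\cM w,w\rangle=2\langle w,k\rangle-Q(k)\leq2\langle q,k\rangle-4\nu\rho k_3-Q(k).
\end{equation}
If $\alpha\geq1$, then \eqref{down} with $t=1$ gives
\[
Q(k)\geq k_3^2-2Zk_3+2\sum_{n\geq5}q_nk_n-Z.
\]
As $Z+q_3=1+E$, the right side of \eqref{dual} is at most $Z+2(1+\Xi)k_3-k_3^2\leq Z+(1+\Xi)_+^2$.

If $\alpha<1$, then $\delta_{n+1}\leq\delta_n$, and $c<0$ by Lemma \ref{lem-large}. Add $\frac34$ of \eqref{down} with $t=\frac23$ to $\frac14$ of \eqref{up} with $t=2$. By Lemma \ref{lem-convex}, $3v_{j-2}+v_{j+2}\geq4v_j$ for $j\geq6$, and $v_{n-3}+v_{n+3}\geq q_n$ for $n\geq5$. Hence
\[
Q(k)\geq\tfrac38k_3^2-(Z-v_2-v_6)k_3+2\sum_{n\geq5}q_nk_n-\tfrac43Z .
\]
By \eqref{vs}, the right side of \eqref{dual} is at most
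\[
\tfrac43Z+(1+\Xi)k_3-\tfrac38k_3^2\leq\tfrac23Z+\tfrac23\big(Z+(1+\Xi)_+^2\big).
\]
In both cases \eqref{cost} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-odd}(b)]
Suppose that $\mu(c)=0$, with normalized positive eigenvector $h$. Lemma \ref{lem-growth} gives $\partial_cv_j>v_j/T_2$. Thus
\[
\mu'(c)=1-\langle(\partial_cW)h,h\rangle<1-\frac{\langle Wh,h\rangle}{T_2}=1-\frac{\langle Th,h\rangle}{T_2}\leq0 .
\]
Also $\mu(c)\to2^\alpha-1>0$ as $c\to-1$. By Lemma \ref{lem-large}, $\mu$ has exactly one zero $c_*$, and $c_*<2^\alpha-2$.

The decomposition $Y=\cP_0\oplus(\cA\cap\psi^\perp)$ is $Q$-orthogonal. For $c>c_*$, instability follows from Lemma \ref{lem-crit}. For $c\leq c_*$, Lemma \ref{lem-growth} gives $Q(\partial_c\psi)=-\langle\partial_c\psi,\psi\rangle<0$. As $n(\cL|_\cA)=1$, the form $Q$ is nonnegative on the $Q$-orthogonal complement of $\partial_c\psi$ in $\cA$, which is $\cA\cap\psi^\perp$. So the wave is stable.

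It remains to count eigenvalues for $c\leq c_*$. Since $Q(|\psi|)\leq Q(\psi)<0$ and $Q\geq0$ on $\cP_0$, we have $n(\cL|_\cP)=1$. An element of ${\rm Ker}(\cL)$ in $\cP\setminus\cP_0$ would make $Q\geq0$ on $\cP$. A nonzero one in $\cP_0$ would be a multiple of the positive eigenvector $h$, but $\langle\cL h,1\rangle=-6\langle\psi^2,h\rangle\neq0$. So $\cL|_\cP$ is invertible. Lemmas \ref{lem-am} and \ref{lem-nondeg} complete the count.
\end{proof}

\section{Examples of degenerate odd periodic waves}

We now let $\alpha\downarrow\frac12$ at $c=0$. In this limit the functions $1$ and $|\psi|$ span a plane on which $Q$ is negative definite.

\begin{proof}[Proof of Theorem \ref{main-odd}(c)]
Let $c=0$ and $M_j:=\int_\T|\psi|^jdx$. The letter $C$ denotes constants independent of $\alpha\in(\frac12,1)$. Since $2M_4=\|D^{\alpha/2}\psi\|^2_{L^2}$, the embedding $H^{1/4}\subset L^4$ gives $M_4\geq C^{-1}$. Comparison with the first harmonic in \eqref{var} gives $M_4\leq C$.

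Take $u=\psi$ in \eqref{poh} and keep only $\lambda\in(0,1)$ in \eqref{bdry}. This gives
\[
C^{-1}M_1^2\leq\int_0^{\pi/2}\kappa\psi\,dx=(2\alpha-1)\int_0^{\pi/2}\psi^4dx .
\]
Hence $M_1\to0$ as $\alpha\to\frac12$.

The functions $\psi$ and $\cos x$ decrease on $(0,\frac\pi2)$. So $x\psi(x)\leq M_1$ there, and Chebyshev's integral inequality gives $M_1\leq C\psi_1$ and $M_3\leq Cg_1=C\psi_1$. For each odd $n$,
\[
|n^\alpha\psi_n-\psi_1|=|g_n-g_1|\leq Cn^2\int_0^{\pi/2}x^2\psi^3dx\leq Cn^2M_1^3=o(\psi_1).
\]
Thus $\psi_n/\psi_1\to n^{-1/2}$. By Fatou's lemma,
\[
M_2/M_3^2\geq C^{-1}\sum(\psi_n/\psi_1)^2\to\infty .
\]
Now $Q(1)=-6M_2$, $Q(1,|\psi|)=-6M_3$, and $Q(|\psi|)\leq-4M_4$. For $\alpha$ near $\frac12$ we have $2M_2M_4>3M_3^2$, so $Q$ is negative definite on ${\rm span}(1,|\psi|)\subset\cP$. Together with \eqref{morse}, this gives $n(\cL)\geq3$.

The second eigenvalue of $\cL|_\cP$ is therefore positive at $c_*<0$ and negative at $0$. It vanishes at some intermediate speed, with eigenfunction $h$. If $1\in{\rm Range}(\cL)$, then $h$ is orthogonal to $1$ and to $\cL1=c-6\psi^2$. Since $\psi^2$ is strictly monotone on $(0,\frac\pi2)$, this contradicts Lemma \ref{lem-nodal}(a).
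\end{proof}

\section{Even periodic waves}

This section proves parts (a) and (b) of Theorem \ref{main-even}. We use only that $\psi$ is a positive solution as in Section 2 with $n(\cL|_{L^2_{\rm even}})=1$. Integrals and inner products are taken over $(0,\pi)$.

\begin{proof}[Proof of Theorem \ref{main-even}(a)]
By Lemma \ref{lem-am}, all Fourier coefficients of $\psi$ are positive. Hence $(1+c)\psi_1=2(\psi^3)_1>6a^2\psi_1$.
\end{proof}

For part (b) we deform the constraints. Put
\[
m:=\psi(\pi)>0,\qquad X:=\psi-m,\qquad g_0:=2X^3+3mX^2 ,
\]
so that $\cL X=-2g_0+{\rm const}$. Let $g$ run along the segment from $g_0$ to $X^2$, and then along the segment from $X^2$ to $X$. Put $Y_g:=L^2_{\rm even}\cap\{1,g\}^\perp$, so that $Y_X=Y$.

Each $g$ is strictly decreasing on $[0,\pi]$, so any function there can be viewed as a function of $g$. Comparing derivatives in $X$ shows that $g_0$ is convex in $g$ and $X$ is concave in $g$. On the second segment, $X^2$ is convex in $g$.

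The function $\cos\frac x2$ is nonnegative and convex in the variable $x^2\in[0,\pi^2]$, and so are its positive integer powers. By Lemma \ref{lem-am}, $\sqrt\psi$ is the $\ell^2$ norm of the sequence $(2^kb_k)^{1/2}\cos^k\frac x2$. Hence
\begin{equation}\label{sqrt}
\sqrt\psi\ \text{ is a convex decreasing function of }x^2 .
\end{equation}
The same then holds for $g$. So $x^2$ is convex in $g$, and $\cosh\lambda x$ is strictly convex in $g$ for $\lambda>0$. In Appendix B we deduce the following inequality from \eqref{sqrt}.

\begin{lemma}\label{lem-mom}
Let $0<r\leq\pi$, $t:=\psi(r)$, and $M_j:=\int_0^r(\psi-t)^jdx$. Then
\[
24(M_2M_4-M_3^2)\geq(M_3-3tM_2)_+^2 .
\]
\end{lemma}

For $0<r\leq\pi$, define
\[
\tau_r:=\frac{\int_0^r\psi\,(g-g(r))dx}{\int_0^r(g-g(r))dx},\qquad N_r:=\int_0^r(\tau_r-\psi)dx,\qquad
e_r:=\delta_r+\frac{\psi-\tau_r}{N_r}\one_{(0,r)},
\]
where $\delta_r$ now denotes the Dirac mass. Clearly $\tau_r>\psi(r)$, and $N_r>0$ by Chebyshev's inequality. Differentiation gives $\partial_r\tau_r=g'(r)N_r/\int_0^r(g-g(r))dx\leq0$.

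\begin{lemma}\label{lem-atom}
The measure $e_r$ annihilates $1$ and $g$. If $R$ is convex in $g$, then $\langle e_r,R\rangle\geq0$, and the inequality is strict if $R$ is strictly convex. Moreover,
\begin{equation}\label{atom}
\langle e_r,\cL(\psi-\tau)\rangle\leq0\qquad\text{for }m\leq\tau\leq\tau_r .
\end{equation}
\end{lemma}

\begin{proof}
We have $N_r\langle e_r,R\rangle=\int_0^r(\psi-\tau_r)(R-R(r))dx$. This is a positive multiple of the covariance of $\psi$ and $(R-R(r))/(g-g(r))$ for the weight $g-g(r)$. The first two assertions follow.

The left side of \eqref{atom} is affine in $\tau$. At $\tau=m$ it equals $-2\langle e_r,g_0\rangle\leq0$. At $\tau=\tau_r$, use the notation of Lemma \ref{lem-mom} and put $\sigma:=\tau_r-t$. Since $\cL(\psi-\tau)=-4\psi^3+6\tau\psi^2-c\tau$, the left side equals $-2F/N_r$, where
\[
F:=2M_4-5\sigma M_3+3\sigma^2M_2+3tG,\qquad G:=M_3-3\sigma M_2+2\sigma^2M_1 .
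\]
As $\psi$ is concave in $g$, we have $\langle e_r,\psi\rangle\leq0$, that is, $\sigma M_1\geq M_2$. Hence $G\geq M_3-2\sigma M_2+\sigma^2M_1\geq0$, and also $G\geq w:=M_3-\sigma M_2$. Therefore
\[
M_2F\geq2(M_2M_4-M_3^2)+3w^2-(M_3-3tM_2)w_+ .
\]
Minimizing over $w$ and using Lemma \ref{lem-mom} gives $F\geq0$.
\end{proof}

The next lemma is a Perron--Frobenius theorem under two constraints. The change of variables in its proof is a version of the recursive residuals used in statistics \cite{BDE}.

\begin{lemma}\label{lem-cone}
Suppose that $Q\geq0$ on $Y_g$ and $Q(h)=0$ for some nonzero $h\in Y_g$. Then, up to sign, $h=\int_0^\pi z(r)e_r\,dr$ with a continuous $z\geq0$.
\end{lemma}

\begin{proof}
We have $\cL h\in{\rm span}(1,g)$, so $h$ is smooth. Let $p_r\in{\rm span}(1,\psi)$ be determined by
\[
\int_0^r(h-p_r)dx=\int_0^r(h-p_r)g\,dx=0,
\]
and put $z(r):=h(r)-p_r(r)$. Differentiating these two conditions gives $\partial_rp_r=z(r)(\tau_r-\psi)/N_r$. Since $p_\pi=0$,
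\[
h(x)=z(x)+\int_x^\pi z(r)\frac{\psi(x)-\tau_r}{N_r}dr ,
\]
which is the stated representation. It remains to show that $z$ has one sign.

By Lemma \ref{lem-am}, $\psi''(0)<0$. Taylor expansion then shows that $N_r$ is of order $r^3$, that the measures $e_r$ are uniformly bounded, and that $z$ is smooth with $z=\mathcal O(r^4)$. Hence $h^\pm:=\int z^\pm(r)e_r\,dr$ are Lipschitz functions in $Y_g$. As $0=Q(h)\geq-2Q(h^+,h^-)$, it suffices to show that $Q(h^+,h^-)<0$ when both $z^\pm$ are nonzero.

Define $\cL_\Lambda$ by restricting the integral in \eqref{res} to $\lambda<\Lambda$. It is the sum of a multiplication operator and an integral operator with continuous kernel. Since $z^+z^-=0$,
\[
\langle\cL_\Lambda h^+,h^-\rangle=\iint_{r<s}\big[z^+(r)z^-(s)+z^-(r)z^+(s)\big]\langle e_r,\cL_\Lambda e_s\rangle\,dr\,ds .
\]
Write $e_s=(\psi-\tau_s)/N_s+\eta_s$, where $\eta_s$ is a positive measure on $[s,\pi]$. For $r<s$,
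\[
\langle e_r,\cL_\Lambda e_s\rangle=\frac{\langle e_r,\cL_\Lambda(\psi-\tau_s)\rangle}{N_s}-C_\alpha\int_0^\Lambda\langle e_r,R_\lambda\eta_s\rangle\lambda^{\alpha+1}d\lambda .
\]
By \eqref{green}, $R_\lambda\eta_s$ is a positive multiple of $\cosh\lambda x$ on $[0,s]$. So the last integrand is positive by Lemma \ref{lem-atom}. The numerator of the first term converges uniformly as $\Lambda\to\infty$. Its limit is nonpositive by \eqref{atom}, since $m\leq\tau_s\leq\tau_r$. As $z(s)/N_s$ is bounded, we may let $\Lambda\to\infty$, and we obtain $Q(h^+,h^-)<0$.
\end{proof}

\begin{lemma}\label{lem-neg}
We have $Q(\psi+s)<0$ for $-m\leq s\leq4a$. If $c\leq6m^2$, this holds for all $s\geq-m$.
\end{lemma}

\begin{proof}
Let $\phi:=\psi-a$. The Fourier coefficients of $\psi$ are positive, so
\[
Q(\phi)=-4\int\phi^4-6a\int\phi^3<0,\qquad Q(\phi,\psi)=-4\int\psi^3\phi<0 .
\]
Also $Q(\psi)<0$. For $-m\leq s\leq0$, the function $\psi+s$ is a convex combination of $\phi$ and $\psi$, so the claim holds. For $s\geq0$, the relation $2\int\psi^3=\pi ca$ gives $c>0$ and
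\[
Q(\psi+s)=-4\int\psi^4-4\pi cas+s^2\int(c-6\psi^2).
\]
This is negative in the stated ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-even}(b)]
The space $Y_{g_0}$ is $Q$-orthogonal to $X$, and $Q(X)<0$. By \eqref{morse}, $Q\geq0$ on $Y_{g_0}$. The lowest eigenvalue of $Q$ on $Y_g$ is continuous in $g$. We show that it never vanishes. Then $Q>0$ on $Y$, and Lemmas \ref{lem-am} and \ref{lem-crit} finish the proof.

Suppose that it vanishes for some $g$, and take $h$ as in Lemma \ref{lem-cone}. By Lemma \ref{lem-atom},
\begin{equation}\label{signs}
\langle h,\kappa\rangle>0,\qquad\langle h,X\rangle\leq0,\qquad Q(h,\psi-\tau)\leq0\quad(m\leq\tau\leq\tau_\pi).
\end{equation}
Choose $p=p_0+p_1X$, with constants $p_0,p_1$, such that $f-p\perp1,g$. Since $\cL h\in{\rm span}(1,g)$, identity \eqref{poh} becomes
\begin{equation}\label{contra}
Q(h,p)+\alpha c\langle h,X\rangle=\langle h,\kappa\rangle>0 .
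\end{equation}
We show that the left side is nonpositive.

Let $\Gamma$ be the primitive of $g$ with respect to $X$ that vanishes at $X=0$. Then $\Gamma\leq\gamma Xg$, with $\gamma=\frac13$ on the first segment and $\gamma=\frac12$ on the second. Denote mean values by bars. Integration by parts and $\alpha\geq1$ give
\[
\bar p=\bar f=\tfrac\alpha2a-\bar X\leq\tfrac\alpha2m,\qquad \overline{pg}=\overline{fg}=\tfrac\alpha2\overline{\psi g}-\bar\Gamma>0 .
\]
Consequently
\begin{equation}\label{p}
p_1=\frac\alpha2-\frac{\bar\Gamma-\bar X\bar g}{\overline{Xg}-\bar X\bar g}\geq\frac\alpha2-\gamma\geq0,\qquad p_0\leq\frac\alpha2m .
\end{equation}

If $p_0\leq0$, then $\overline{pg}>0$ forces $p=p_1(\psi-\tau)$ with $p_1>0$ and $m\leq\tau<\tau_\pi$. So \eqref{signs} contradicts \eqref{contra}.

Now let $p_0>0$. If $Q(h,w)=0$ for some even $w$ with $Q(w)<0$, then $\cL h=0$. Indeed, $h$ is then a null vector of the nonnegative form obtained by restricting $Q$ to the $Q$-orthogonal complement of $w$. Since $Q(h,X)\leq0$, it follows that $Q(h,\psi+s)\leq0$ for all $s$ covered by Lemma \ref{lem-neg}. This gives $Q(h,p)\leq0$ if $c\leq6m^2$. It also does so on the first segment, where $p_0/p_1\leq3m$ by \eqref{p}. In both cases \eqref{contra} fails.

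There remains the second segment with $c>6m^2$. There $\langle h,X^2\rangle\geq0$, so
\[
Q(h,p)=p_1Q(h,X)-6p_0\langle h,X^2+2mX\rangle\leq6\alpha m^2|\langle h,X\rangle|\leq\alpha c|\langle h,X\rangle| .
\]
This again contradicts \eqref{contra}.
\end{proof}

\section{Examples of unstable even periodic waves}

The solitary wave limit shows that the condition $\alpha\geq1$ is sharp.

\begin{proof}[Proof of Theorem \ref{main-even}(c)]
Take any sequence of even waves with $c\to\infty$, and put $\Phi_c(x):=c^{-1/2}\psi(c^{-1/\alpha}x)$. Comparison with a fixed compactly supported function in the rescaled problem \eqref{var} bounds the $H^{\alpha/2}$ norm of $\Phi_c$ over a period. The subcritical bootstrap, whose constants are uniform for large periods, then bounds all Sobolev norms. Also $\Phi_c(0)^2\geq\frac12$, since $D^\alpha\Phi_c(0)\geq0$.

A subsequence therefore converges locally to a nonzero even solution $0\leq\Phi\in H^1(\R)$ of $D^\alpha\Phi+\Phi=2\Phi^3$. By \cite[Proposition 1.1]{FL}, such a solution obeys $|\Phi|+|x\Phi'|\leq C(1+|x|)^{-1-\alpha}$. Let $\cL_\Phi$ be its linearized operator and $\eta:=x\Phi'+\frac12\Phi$. Then $\cL_\Phi\eta=2(\alpha-1)\Phi^3-\alpha\Phi$. Hence $\eta\in H^\alpha(\R)$, and
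\[
\langle\eta,\Phi\rangle=0,\qquad\langle\cL_\Phi\eta,\eta\rangle=\frac{\alpha-1}2\int_\R\Phi^4dx<0 .
\]
Even test functions with zero integral are dense in $H^{\alpha/2}_{\rm even}(\R)$. Choose two of them with $\langle\cL_\Phi\eta_0,\eta_0\rangle<0$ and $\langle\eta_0,\Phi\rangle=0\neq\langle\eta_1,\Phi\rangle$. For suitable $t_c\to0$, the periodization of $\eta_0+t_c\eta_1$ is orthogonal to $1$ and $\Phi_c$. Its quadratic form tends to $\langle\cL_\Phi\eta_0,\eta_0\rangle<0$.

By Lemma \ref{lem-crit}, the waves in the subsequence are eventually unstable. Since the sequence was arbitrary, the claim follows.
\end{proof}

\section{Discussion}

Together with the known case $\alpha=2$, the two theorems decide spectral stability for all odd waves with $\alpha\in(\frac12,2]$ and for all even waves with $\alpha\in[1,2]$.

Several questions are not settled here. For $\alpha<1$ we have not determined the exact set of speeds at which the even waves are stable. The computations in \cite{NLP} for $\alpha=0.6$ show one transition. We have not proved that the even minimizer is unique; Theorem \ref{main-even} applies to every minimizer. We do not know the exact range of $\alpha$ in which the degeneracy of Theorem \ref{main-odd}(c) occurs. Waves with a nonzero integration constant in \eqref{stat} are also not treated.

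\appendix

\section{Convexity of the Fourier coefficients of the potential}

Here we prove Lemma \ref{lem-convex}. Put $A_k:=\psi_{2k-1}-\psi_{2k+1}$ and $B_k:=kA_k$.

\begin{proposition}\label{prop-B}
If $c\leq0$, then $\psi_3\leq\psi_1/\sqrt3$, and $B_k$ is nonincreasing for $k\geq1$.
\end{proposition}

\begin{proof}
The multiplier $\sqrt n/T_n=\sum_{j\geq0}|c|^jn^{1/2-\alpha(j+1)}$ is a positive mixture of the multipliers $e^{-tn^2}$. These preserve polynomials in $\cos x$ with nonnegative coefficients, because
\[
\partial_x^2\cos^jx=j(j-1)\cos^{j-2}x-j^2\cos^jx .
\]
Apply this to the series for $2\psi^3$ given by Lemma \ref{lem-am}. We find that $\gamma_n:=\sqrt n\,\psi_n$ are the Fourier coefficients of a nonnegative combination of odd powers of $\cos x$. In particular, $\gamma_3\leq\gamma_1$.

With $n=2k+1$, the inequality $B_k\geq B_{k+1}$ reads
\[
\frac{n-1}{\sqrt{n(n-2)}}\,\gamma_{n-2}+\frac{n+1}{\sqrt{n(n+2)}}\,\gamma_{n+2}\geq2\gamma_n .
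\]
By linearity it suffices to check it for $\cos^{p-2}x$ with $p\geq n+2$, since $\gamma_n=0$ for smaller $p$. Put $\varepsilon:=1/(n^2-1)$. The binomial formula gives
\[
\frac{\gamma_{n-2}+\gamma_{n+2}}{\gamma_n}=2-\frac{4(p-n^2)}{p^2-n^2}\geq2-\varepsilon ,
\]
because $p^2-n^2-4(p-n^2)(n^2-1)=(p-2n^2+2)^2+3n^2-4>0$. The two coefficients above are at least $1+\frac12(n\mp1)^{-2}$, and these lower bounds have mean $1+\frac\varepsilon2+\varepsilon^2$. As $\gamma_{n-2}\geq\gamma_{n+2}$, the claim follows from $(2-\varepsilon)(1+\frac\varepsilon2+\varepsilon^2)\geq2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-convex}]
The sequence $A$ is odd on $\mathbb Z$, and
\[
v_{2N-2}-2v_{2N}+v_{2N+2}=6S_N(A,A),\qquad S_N(A,A'):=\sum_{k+l=N}A_kA'_l .
\]
It suffices to prove $S(A,A)\geq0$ in two cases:
\begin{itemize}
\item[(i)] $S=\frac{N^2}2S_N$ with $N\geq3$, where we put $K_0:=\max(6,N)$;
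\item[(ii)] $S=\frac{18}{13}(S_2+S_3)$, where we put $K_0:=6$.
\end{itemize}
Let $A^K_k:=1/k$ for $0<|k|\leq K$, and $A_k^K:=0$ otherwise. By Proposition \ref{prop-B}, $A=\sum_{K\geq1}\beta_KA^K$ with $\beta_K:=B_K-B_{K+1}\geq0$. With $H_K$ the harmonic numbers, $\sum\beta_KH_K=\psi_1$ and $\sum\beta_K=\psi_1-\psi_3\geq\psi_1/2.37$. Hence
\begin{equation}\label{Lam}
\sum\beta_K\Lambda_K\geq0,\qquad\Lambda_K:=1.4\,(2.37-H_K).
\end{equation}
The positive terms of $S_N(A^K,A^{K'})$ are those with $0<k<N$. So this number is nonnegative if $K,K'\leq N$, and it is at least $S_N(A^K,A^\infty)$ if $K'\geq N$. Partial fractions give
\[
S_N(A^K,A^\infty)=
\begin{cases}
\displaystyle\sum_{k=1}^K\frac2{N^2-k^2}\ \geq\ \frac2{N^2},&K<N,\\[3mm]
\displaystyle\frac{H_{K+N}-H_{K-N}}N-\frac2{N^2}\ \geq\ \frac2{K+\frac12}-\frac2{N^2},&K\geq N.
\end{cases}
\]
Put $\lambda_K:=S(A^K,A^\infty)$. In case (i), $\lambda_K\geq1$ for $K<N$ and $\lambda_K\geq9/(K+\frac12)-1$ for $K\geq N$. Evaluating the formula directly in case (ii), we find in both cases
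\[
\begin{array}{c|cccccc}
K&1&2&3&4&5&6\\ \hline
\lambda_K\geq&1&1&1&0.39&0.08&-0.11\\
\Lambda_K\leq&1.92&1.22&0.76&0.41&0.13&-0.11
\end{array}
\]
For $K\geq7$ we have $\lambda_K\geq5.5/(K+\frac12)-1\geq\Lambda_K$. The last inequality holds at $K=7$, and the difference of its two sides increases with $K$.

Thus $2\lambda_K\geq\max(0,\Lambda_K)$ for $K<K_0$, and $\lambda_K\geq\Lambda_K$ for $K\geq K_0$. Pairs with $K,K'<K_0$ contribute nonnegatively to $S(A,A)$. Dropping them and using \eqref{Lam}, we get
\[
S(A,A)\geq B_{K_0}\Big(\sum_{K<K_0}2\beta_K\lambda_K+\sum_{K\geq K_0}\beta_K\lambda_K\Big)\geq B_{K_0}\sum\beta_K\Lambda_K\geq0 .\qedhere
\]
\end{proof}

\section{A moment inequality}

Here we prove Lemma \ref{lem-mom} by comparison with an explicit profile. For $A,R>0$ put
\[
w:=(1-x^2/R^2)_+,\qquad V:=(\sqrt t+Aw)^2-t=A^2(w^2+\beta w),\qquad\beta:=2\sqrt t/A .
\]
The ratio $\int_0^\infty V^3/\int_0^\infty V^2$ does not depend on $R$ and takes all positive values as $A$ varies. So we may choose $A$ and $R$ with $\int_0^\infty V^j=M_j$ for $j=2,3$.

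For $y>0$, let $\xi(y)$ and $\xi_0(y)$ be the lengths of the sets $\{x\in(0,r):\psi-t>y\}$ and $\{x>0:V>y\}$. Consider them as functions of $\zeta:=\sqrt{t+y}-\sqrt t$. By \eqref{sqrt}, $\xi^2$ is convex. The function $\xi_0^2$ is affine for $\zeta\leq A$ and vanishes for $\zeta\geq A$. Hence $\{\xi<\xi_0\}$ is a bounded, possibly empty, interval with endpoints $y_1\leq y_2$, and
\[
\int_0^\infty(\xi-\xi_0)\,y(y-y_1)(y-y_2)\,dy\geq0 .
\]
Since $M_j=j\int y^{j-1}\xi\,dy$, and likewise for $V$, this means $M_4\geq\int V^4$. It therefore suffices to prove the lemma for the moments of $V$.

If $\beta\geq2$, then $V\leq A^2(1+\beta)\leq3t$. So $M_3\leq3tM_2$, and the claim is the Cauchy--Schwarz inequality.

If $\beta\leq2$, use
\[
\int_0^\infty V^jdx=RA^{2j}\sum_{i=0}^j\binom ji\beta^iI_{2j-i},\qquad I_k:=\int_0^1(1-x^2)^kdx=\frac{(2k)!!}{(2k+1)!!}.
\]
Then $(24M_2M_4-25M_3^2)/(R^2A^{12})$ is a polynomial of degree six in $\beta$. To four decimal places, its coefficients in increasing order of degree are
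\[
0.0143,\quad0.0931,\quad0.2327,\quad0.2563,\quad0.0918,\quad-0.0338,\quad-0.0232 .
\]
It is therefore at least $10^{-2}\big[\beta^3(25-3\beta^3)+\beta^4(9-4\beta)\big]$, which is nonnegative on $[0,2]$. Hence $24(M_2M_4-M_3^2)\geq M_3^2$, and the lemma follows. \qed

\end{document}
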